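# Two-point resistances in 2-walk-regular resistor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point resistances of a distance-regular network are known explicitly and are nearly all equal. It is shown here that this near-equality already follows from regularity up to the second stratum. In every 2-walk-regular network of valency $\kappa\ge4$, whatever its size and diameter, the largest resistance is at most $(\kappa+3)/(\kappa-3)$ times the resistance between adjacent nodes. The formula for the second stratum gives the resistance between any two non-adjacent nodes with an error of at most $200/(\kappa\kappa_2)$, where $\kappa_2$ is the size of that stratum. For large valency the ratio of the extreme resistances is at most $1+(2+o(1))/\kappa$, and the coefficient 2 is optimal. The derivation rests on a differential inequality for the Stieltjes function of the network. For valency 3, or for 1-walk-regular networks, no bound independent of the size exists.

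**PACS:** 01.55.+b, 02.10.Yn

## 1 Introduction

Finding the resistance between two nodes of a network is among the oldest questions of circuit theory. Kirchhoff's equations also govern hitting times of random walks [1] and lattice Green's functions [2]. For a finite network the answer can be written in terms of the pseudo-inverse of the Laplacian [3], but evaluating it requires knowledge of the whole network.

Distance-regular networks are the main class in which the evaluation can be completed. Jafarizadeh, Sufiani and Jafarizadeh [4] used stratification and the Stieltjes function to express the resistances $R^{(i)}$ at distance $i\le3$ through the size and the intersection numbers. They also gave bounds for strongly regular networks. A formula for all distances is due to Biggs [5] (see also [6]). Markowsky and Koolen [7] proved Biggs' conjecture that $R_{\max}\le\frac{195}{101}R^{(1)}$ for valency $\kappa\ge3$. Koolen, Markowsky and Park [8] obtained $R_{\max}<(1+6/\kappa)R^{(1)}$ for diameter at least 3, with 4 in place of 6 in most cases. Further results for this class are in [9].

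These bounds depend on the whole intersection array, and there are only finitely many distance-regular networks of each valency $\kappa\ge3$ [10]. For vertex-transitive networks, Tessera and Tointon [11] have a bound with an unspecified constant and a term involving the diameter.

In this work we keep only the regularity of the first two strata. The resulting 2-walk-regular networks [12, 13] include all distance-regular, 2-arc-transitive and 2-distance-transitive networks, and there are infinitely many of each valency $\kappa\geq 3$. Their distant strata need not have intersection numbers, and they need not have any automorphisms. For all such networks with unit resistors and $\kappa\ge4$ we prove

$$R_{\max}\le\frac{\kappa+3}{\kappa-3}\,R^{(1)},\qquad \frac{R_{\max}}{R^{(1)}}\le1+\frac{2+o(1)}{\kappa}\quad(\kappa\to\infty),$$

and, for distinct non-adjacent nodes $\alpha,\beta$,

$$0\le R_{\alpha\beta}-R^{(2)}\le\frac{200}{\kappa\kappa_2}.$$

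Here $R^{(1)}$ and $R^{(2)}$ are given by the formulas of [4]. Thus the size and the numbers $\kappa,b_1,c_2$ determine every resistance up to a small explicit error.

The main tool is an exchangeable pair of eigenvalues. Fulman [14] built such pairs for association schemes in order to prove central limit theorems. We combine the construction with a convexity argument of the kind used by Chatterjee [15]. The outcome is a relative of the Yang and Harrell–Stubbe eigenvalue inequalities [16], of which other graph versions appear in [17, 18].

The paper is arranged as follows. Section 2 collects the preliminaries. In section 3 we derive the differential inequality and then the bounds. Section 4 gives examples, which also show in what sense the bounds are sharp. Section 5 explains why the regularity assumption cannot be weakened in the two obvious ways, and section 6 concludes.

## 2 Preliminaries

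Throughout, $\Gamma$ is a finite connected regular graph with $v$ nodes, valency $\kappa$, diameter $d$, distance function $\partial$ and adjacency matrix $A$. Every edge is a unit resistor. We put $P=A/\kappa$. For an eigenvalue $x$ of $P$, let $E_x$ be the projection onto its eigenspace and $m_x$ its multiplicity.

### 2.1 Walk-regular networks

**Definition 2.1** [12]. The network $\Gamma$ is *$t$-walk-regular* if, for each $n\geq0$, the entry $(A^n)_{\alpha\beta}$ depends only on $\partial(\alpha,\beta)$ whenever $\partial(\alpha,\beta)\le t$. Equivalently, every $E_x$ has this property.

The case $t\ge d$ is distance-regularity. In a $t$-walk-regular network the intersection numbers $a_i,b_i,c_i$ are well defined for $i\le t$ [13, section 2]. All resistances of a complete network are equal, so from now on we assume $2\le t\le d$. Then $a_1+b_1=\kappa-1$ and $b_1\ge1$.

### 2.2 Stratifications

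For $i\le t$, the $i$-th stratum $\{\beta:\partial(\alpha,\beta)=i\}$ has a size $\kappa_i$ independent of $\alpha$, and $\kappa_{i-1}b_{i-1}=\kappa_ic_i$. In particular $\kappa_2=\kappa b_1/c_2\ge b_1$. Define polynomials $u_0,\dots,u_t$ by

$$u_0=1,\qquad u_1=x,\qquad \kappa xu_i=c_iu_{i-1}+a_iu_i+b_iu_{i+1}.\tag{2-1}$$

Then $u_i(1)=1$ and $u_i(P)=A_i/\kappa_i$, where $A_i$ is the distance-$i$ matrix. Taking a diagonal entry of $u_i(P)E_x=u_i(x)E_x$ gives

$$(E_x)_{\alpha\beta}=\frac{m_x}{v}\,u_i(x)\qquad\text{for }\partial(\alpha,\beta)=i\le t.\tag{2-2}$$

Multiplying (2-1) by $\kappa_i$ and summing gives

$$\ell_i(x):=\frac{1-u_i(x)}{1-x}=\sum_{j<i}\frac{\kappa}{\kappa_jb_j}\sum_{l\le j}\kappa_lu_l(x).\tag{2-3}$$

In particular $\ell_2(x)=1+(\kappa x+1)/b_1$. We also write

$$h_i:=\ell_i(1)=u_i'(1)=\sum_{j<i}\frac{\kappa(\kappa_0+\dots+\kappa_j)}{\kappa_jb_j}\ \ge\ i.$$

### 2.3 Stieltjes function associated with the network

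Let $X$ be a random eigenvalue of $P$ with the spectral distribution $\mu(x)=m_x/v$. Then $\mathbb E f(X)=f(P)_{\alpha\alpha}$ for every node $\alpha$. Hence all moments of $X$ are nonnegative, and

$$\mathbb EX=0,\qquad\mathbb EX^2=1/\kappa,\qquad \mathbb E[u_i(X)u_j(X)]=\delta_{ij}/\kappa_i .$$

For $0\le z<1$ put $D=1-zX$ and

$$K(z)=\mathbb E[X^2/D],\qquad M(z)=\frac{d}{dz}\bigl(zK(z)\bigr)=\mathbb E[X^2/D^2].$$

The Stieltjes function $G_\mu(y)=\mathbb E[1/(y-X)]$ is recovered from $z^{-1}G_\mu(1/z)=1+z^2K(z)$. From $1/D=1+zX/D$ we get

$$\begin{aligned}\mathbb E[X/D]&=zK, & \mathbb E[1/D]&=1+z^2K,\\ \mathbb E[X/D^2]&=z(K+M), & \mathbb E[1/D^2]&=1+2z^2K+z^2M.\end{aligned}\tag{2-4}$$

### 2.4 Local structure

Let $\rho$ be the second largest eigenvalue of $P$, and put $\theta=\kappa\rho$ and $\epsilon=1-\rho$. Since $\Gamma$ is not complete, $0\le\rho<1$. The matrix $U=(v/m_\rho)E_\rho$ is positive semidefinite. Its entries at distances $0,1,2$ are $1$, $\rho$ and $1-\epsilon\ell$, where $\ell=\ell_2(\rho)=1+(\theta+1)/b_1$.

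The following consequences are known; the first is Terwilliger's bound, extended to these networks in [13]. Let $\tau=(1+\sqrt5)/2$.

**(a)** The *local graph* of a node is the $a_1$-regular graph induced on its neighbours. An eigenvector of a local graph with eigenvalue $\eta<0$ is an eigenvector of the corresponding block of $U$, with eigenvalue $\epsilon(\ell+(\ell-1)\eta)$. Hence
$$(\theta+1)(-1-\eta)\le b_1.$$

**(b)** On an induced quadrangle, $U$ is a circulant with eigenvalue $\epsilon(2-\ell)$, so $\theta\le b_1-1$. On an induced pentagon it has eigenvalue $\epsilon(\tau-\ell/\tau)$, so $\theta\le\tau b_1-1$.

**(c)** A connected regular graph with least eigenvalue greater than $-2$ is complete or an odd cycle (Doob and Cvetković [19]). So if $\theta>b_1-1$, there is no induced quadrangle, and every component of every local graph is a clique or an odd cycle.

It follows from (c) that

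$$a_1\ge b_1\ \text{ and }\ a_1>2\quad\Longrightarrow\quad\theta\le b_1-1.\tag{2-5}$$

Indeed, otherwise a local graph would be a union of at least two cliques of size $a_1+1$, and then $b_1>a_1$.

## 3 Two-point resistances in 2-walk-regular resistor networks

The Laplacian is $L=\kappa(I-P)$. Writing $L^{-1}$ for its pseudo-inverse, we have $R_{\alpha\beta}=2(L^{-1}_{\alpha\alpha}-L^{-1}_{\alpha\beta})$. We work with

$$w_{\alpha\beta}:=\frac\kappa2R_{\alpha\beta}=\sum_{x\ne1}\frac{(E_x)_{\alpha\alpha}-(E_x)_{\alpha\beta}}{1-x}.\tag{3-1}$$

For $\partial(\alpha,\beta)=i\le t$, equations (2-2) and (2-3) give the value

$$w^{(i)}=\mathbb E\,\ell_i(X)-\frac{h_i}v=\sum_{j<i}\frac{\kappa}{\kappa_jb_j}\Bigl(1-\frac{\kappa_0+\dots+\kappa_j}{v}\Bigr).\tag{3-2}$$

This is Biggs' formula [5]. Its first two cases are the formulas of [4]:

$$R^{(1)}=\frac2\kappa\Bigl(1-\frac1v\Bigr),\qquad R^{(2)}=\frac{2}{\kappa b_1}\Bigl(b_1+1-\frac{\kappa+b_1+1}{v}\Bigr).$$

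(The expression for $R^{(3)}$ in [4] agrees with (3-2) once its term $b_{d-1}c_d-b_0$ is deleted.)

As a function of $\beta$, $w_{\alpha\beta}$ satisfies $(I-P)w=1/v>0$ away from $\alpha$. So every $\beta\ne\alpha$ has a neighbour where the value is smaller. The minimum over $\partial(\alpha,\beta)\ge i$ is therefore attained at distance $i$, that is,

$$R_{\alpha\beta}\ge R^{(i)}\qquad\text{for }\partial(\alpha,\beta)\ge i,\quad i\le t.\tag{3-3}$$

For upper bounds, note that the numerators in (3-1) are nonnegative. Suppose that $q(x)\ge1/(1-x)$ at all eigenvalues $x\ne1$, and that $q(P)$ has nonnegative entries. Then

$$w_{\alpha\beta}\le q(P)_{\alpha\alpha}-q(P)_{\alpha\beta}\le\mathbb E\,q(X).\tag{3-4}$$

We have $1/(1-x)=1+x+x^2/(1-x)$, and for $x\le\rho$

$$\frac1{1-x}\le\frac1\epsilon,\qquad\frac1{1-x}\le\frac{1+\rho}{1-\rho x}.\tag{3-5}$$

Apply (3-4) to $q=1+x+x^2/\epsilon$ and to $q=1+x+(1+\rho)x^2/(1-\rho x)$. With $\delta:=\max w_{\alpha\beta}-1$, this gives

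$$\delta\le\frac1{\kappa-\theta},\qquad\delta\le(1+\rho)K(\rho).\tag{3-6}$$

The gap $\kappa-\theta$ can be arbitrarily small, so the main task is to bound $K(\rho)$.

### 3.1 A differential inequality for the Stieltjes function

For eigenvalues $x,y$ of $P$ define

$$\pi(x,y)=\frac1v\sum_{\alpha,\beta}U_{\alpha\beta}(E_x)_{\alpha\beta}(E_y)_{\alpha\beta}.$$

This is symmetric in $x$ and $y$. It is nonnegative, because an entrywise product of positive semidefinite matrices is positive semidefinite. Since $\sum_yu_i(y)E_y=A_i/\kappa_i$, equation (2-2) gives

$$\sum_y\pi(x,y)u_i(y)=\mu(x)u_i(x)u_i(\rho)\qquad(i\le t).$$

The case $i=0$ shows that $\pi$ is the law of an exchangeable pair $(X,Y)$ with both marginals $\mu$. The other cases read

$$\mathbb E[u_i(Y)\mid X]=u_i(\rho)u_i(X).\tag{3-7}$$

Thus $\mathbb E[Y\mid X]=\rho X$. Using $\kappa Y^2=1+a_1Y+b_1u_2(Y)$ and expanding, we find

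$$\operatorname{Var}(Y\mid X)=\epsilon(1-X)\sigma(X),\qquad\sigma(x)=\frac{(1+\rho)(1+x)+a_1(\rho x-1/\kappa)}{b_1}.\tag{3-8}$$

Let $f$ have a convex derivative on $[-1,1]$. The trapezoid inequality gives

$$(x-y)\bigl(f(x)-f(y)\bigr)\le\tfrac12(x-y)^2\bigl(f'(x)+f'(y)\bigr).$$

Multiply by any symmetric weight $\omega(x,y)\ge0$ and average. By exchangeability,

$$2\,\mathbb E[\omega\,(X-Y)f(X)]\le\mathbb E[\omega\,(X-Y)^2f'(X)].\tag{3-9}$$

Take $\omega=1$, insert the conditional mean and variance, and divide by $\epsilon$:

$$2\,\mathbb E[Xf(X)]\le\mathbb E\bigl[\bigl(\epsilon X^2+(1-X)\sigma(X)\bigr)f'(X)\bigr].\tag{3-10}$$

Now choose $f=x/(1-zx)$, for which $f'=(1-zx)^{-2}$. Dropping the term $-a_1/\kappa$ from $\sigma$ and using (2-4), we obtain the differential inequality

$$2b_1K\le b_1\epsilon M+(1+\rho)\bigl[1+2z^2K-(1-z^2)M\bigr]+a_1\rho\bigl[zK-(1-z)M\bigr].\tag{3-11}$$

Put $z=\rho$ and $H=(1+\rho)^2+a_1\rho\le a_1+4$. Then (3-11) becomes

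$$2b_1K\le1+\rho+\rho^2(2+2\rho+a_1)K+(b_1-H)\epsilon M.$$

Here $\rho^2(2+2\rho+a_1)\le H$. Also $0\le\epsilon M\le K$, because $1-\rho X\ge\epsilon$. Therefore

$$2b_1K\le2+H(K-\epsilon M)+b_1\epsilon M\le2+\max(a_1+4,\,b_1)\,K.$$

Together with (3-6), this gives a bound in which neither the size nor the spectral gap appears:

$$\delta\le\frac{4}{\min(b_1,\ 2b_1-a_1-4)}\qquad\text{if }2b_1>a_1+4.\tag{3-12}$$

For triangle-free networks, (3-12) gives $\delta\le2$ when $\kappa=4$ and $\delta\le4/(\kappa-1)$ when $\kappa\ge5$.

### 3.2 Two-point resistances in cubic networks

Let $\kappa=3$. A local graph cannot be 1-regular, and $\Gamma\neq K_4$, so $a_1=0$ and $b_1=2$. This is the borderline case excluded from (3-12).

**The general case.** If $\rho\le1/2$, then $\delta\le2/3$ by (3-6). Let $\rho>1/2$ and $0\le z\le\rho$. Since $2(1+\rho)z^2\le4$, inequality (3-11) gives

$$\Bigl(1-z^2-\frac{2\epsilon}{1+\rho}\Bigr)M(z)\le1.$$

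The bracket equals
$$\epsilon\,\frac{(1+\rho)^2-2}{1+\rho}+\rho^2-z^2\ \ge\ \frac\epsilon6+\frac{\rho-z}2.$$
Hence $M(z)\le6/(\epsilon+3(\rho-z))$, and integration gives $\rho K(\rho)\le2\log(1+3/\epsilon)$.

The eigenvalue 1 contributes $1/(v\epsilon^2)$ to $M(\rho)\le6/\epsilon$, so $1/\epsilon\le6v$. By (3-6), $\delta\le6\log(1+18v)$.

**The 3-walk-regular case.** If the girth is 4 or 5, then section 2.4(b) gives $\theta\le\sqrt5$, so $\delta<2$. Suppose that the girth is at least 6. Then $u_3=(9x^3-5x)/4$. Put $V=\frac12(1-\rho^2)(1-X^2)$, the conditional variance of $Y$. Equation (3-7) with $i=3$ gives

$$\mathbb E[Y^3\mid X]=\rho^3X^3+\tfrac52\rho XV.$$

So $Z=X-Y$ has conditional moments $\epsilon X$, $\ \epsilon^2X^2+V$ and $\epsilon^3X^3+(3\epsilon+\rho/2)XV$. For the weight $\omega=1+XY=1+X^2-XZ$ we get

$$\begin{aligned}2\,\mathbb E[\omega Z\mid X]&=\epsilon\bigl(\epsilon X+(1+3\rho)X^3\bigr),\\ \mathbb E[\omega Z^2\mid X]&=\epsilon^2X^2(1+\rho X^2)+V\bigl(1+\tfrac{1-5\epsilon}{2}X^2\bigr).\end{aligned}$$

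Let $D=1-\rho X$ and $K=K(\rho)$. Since $V=\epsilon(1+X)\bigl(D-\frac\epsilon2(1+X)\bigr)$, we have

$$\epsilon^{-1}\mathbb E[\omega Z^2\mid X]\le D(1+X)(1+X^2/2)+\epsilon\psi(X),$$

where $\psi(x)=x^2(1+x^2)-\frac12(1+x)^2(1+x^2/2)$. On $[0,1]$ we have $\psi\le0$, because $(1+x)^2\ge4x^2$. On $[-1,0]$ we have $\psi\le2x^2$ and $D\ge1$. Hence $\mathbb E[\psi(X)/D^2]\le2/3$.

Now (3-9) with $f=1/(1-\rho x)$ gives

$$\mathbb E\frac{\epsilon X+(1+3\rho)X^3}{D}\le\rho\,\mathbb E\frac{(1+X)(1+X^2/2)}{D}+\frac{2\epsilon}3 .$$

We have $\mathbb E[X^3/D]\ge0$ and $\rho\,\mathbb E[X^3/D]=K-\frac13$. By (2-4), the left side is at least $4(K-\frac13)$, and the right side is at most

$$\rho+\tfrac52K+\tfrac12\bigl(K-\tfrac13\bigr)+\tfrac23\epsilon\le3K+\tfrac56 .$$

Thus $K\le13/6$ and $\delta\le13/3$. We have proved the following result.

**Theorem 1.** *A cubic 2-walk-regular network has $R_{\max}\le\frac23+4\log(1+18v)$. A cubic 3-walk-regular network has $R_{\max}\le32/9$.*

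### 3.3 The largest resistance

Let $\kappa\ge4$. By (3-2),

$$\frac{R_{\max}}{R^{(1)}}=(1+\delta)\frac{v}{v-1}.\tag{3-13}$$

We show that this is at most $(\kappa+3)/(\kappa-3)$.

**Case 1: $\theta\le b_1-1$.** By (3-6), $\delta\le1/(a_1+2)$. If $a_1+2\ge(\kappa+1)/5$, this gives $\delta\le5/(\kappa+1)$. Otherwise $b_1>\frac45(\kappa+1)>a_1+4$, and (3-12) gives the same bound. Since $v\ge\kappa+1$, the ratio (3-13) is at most $1+6/\kappa$.

In the remaining cases $\theta>b_1-1$, so section 2.4(c) applies. In each of them $b_1\ge2$, and hence $v\ge\kappa+3$. By (3-13), it is then enough to show

$$\delta\le\frac5{\kappa-3}.\tag{3-14}$$

**Case 2: some local graph has a component that is an odd cycle of length at least 5.** Here $a_1=2$, $\kappa\ge5$ and $b_1=\kappa-3$. The cycle has an eigenvalue $\eta\le-\tau$, so section 2.4(a) gives $\theta\le\tau b_1-1$.

For $\kappa\le7$ we get $\kappa-\theta\ge8-4\tau>1$, so $\delta<1$. For $\kappa\ge8$, (3-12) gives $\delta\le4/\min(\kappa-3,2\kappa-12)$. Both bounds imply (3-14).

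Otherwise every local graph consists of $p\ge2$ cliques of size $s=a_1+1$, where $\kappa=ps$ and $b_1=(p-1)s$. Two common neighbours of a non-adjacent pair would create either an induced quadrangle or an induced path on three nodes in a local graph. Hence $c_2=1$.

**Case 3: $p\ge3$.** Now $b_1\ge2\kappa/3$ and $2b_1-a_1-4=(2p-3)s-3\ge\kappa-3$. By (3-12), either (3-14) holds or $\delta\le6/\kappa$. In the latter event, (3-13) is at most $(\kappa+3)/(\kappa-3)$ as soon as $v\ge\kappa(\kappa+3)/18$. This holds because $v>\kappa_2=\kappa b_1\ge2\kappa^2/3$.

**Case 4: $p=2$.** Each node lies in exactly two maximal cliques, and two such cliques share at most one node. So $\Gamma$ is the line graph of a connected $(s+1)$-regular graph $\Delta$, with $s\ge2$. The local structure excludes triangles in $\Delta$, and $c_2=1$ excludes quadrangles. Thus $\Delta$ has at least 10 nodes.

Let $B$ be the node–edge incidence matrix of $\Delta$, so that

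$$BB^T=A_\Delta+(s+1)I,\qquad B^TB=A+2I.$$

We first check that $\Delta$ is 3-walk-regular. Let $F$ be an eigenprojection of $A_\Delta$ with eigenvalue $\lambda$. If $\lambda=-(s+1)$, then $\Delta$ is bipartite and $F_{xy}$ is a constant times $(-1)^{\partial(x,y)}$, as required.

Otherwise $F'=B^TFB$ is a multiple of an eigenprojection of $\Gamma$, and $BF'B^T=(\lambda+s+1)^2F$. A diagonal entry of $BF'B^T$ is the sum of $F'$ over a clique of size $s+1$, so $F$ has constant diagonal.

Let $x_0,\dots,x_j$ be a geodesic of $\Delta$ with $1\le j\le3$. Its first and last edges are at distance $j-1\le2$ in $\Gamma$. The corresponding entry of $F'$ therefore depends only on $j$. It equals

$$F_{x_0x_{j-1}}+F_{x_0x_j}+F_{x_1x_{j-1}}+F_{x_1x_j}.$$

By induction on $j$, the entry $F_{x_0x_j}$ depends only on $j$.

Next we compare resistances. With $c=2s+2$ we have $L=cI-B^TB$ and $L_\Delta=cI-BB^T$. On vectors with zero sum, therefore, $L^{-1}=c^{-1}(I+B^TL_\Delta^{-1}B)$. For distinct edges $\alpha=xx'$ and $\beta=yy'$ this gives

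$$cR_{\alpha\beta}=2+R^\Delta_{xy}+R^\Delta_{xy'}+R^\Delta_{x'y}+R^\Delta_{x'y'}-R^\Delta_{xx'}-R^\Delta_{yy'}.$$

Let $w_\Delta$ be the maximum of (3-1) for $\Delta$. The value of (3-1) on an edge of $\Delta$ is at least $9/10$, so

$$1+\delta\le\frac{s}{s+1}\Bigl(1+\frac{4w_\Delta-9/5}{s+1}\Bigr).$$

We now insert the bounds on $w_\Delta$ from Theorem 1 and (3-12).

- For $s=2$ we have $w_\Delta\le16/3$, so $\delta<5$.
- For $s=3$ we have $w_\Delta\le3$, so $\delta\le133/80<5/3$.
- For $s\ge4$ we have $w_\Delta\le1+4/s$, so $\delta\le(2s+15)/(s+1)^2$. This is less than $5/(2s-3)$ because $s^2-14s+50>0$.

Since $\kappa=2s$, (3-14) holds in each case. This establishes the first main result.

**Theorem 2.** *In every 2-walk-regular network of valency $\kappa\ge4$, all distinct nodes $\alpha,\beta$ satisfy*

$$\frac2\kappa\Bigl(1-\frac1v\Bigr)\le R_{\alpha\beta}\le\frac{\kappa+3}{\kappa-3}\cdot\frac2\kappa\Bigl(1-\frac1v\Bigr).$$

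### 3.4 Two-point resistances beyond the $t$-th stratum

We now estimate the error made by using $R^{(t)}$ for more distant pairs. Write $u=u_t$, $h=h_t$, $D=1-\rho x$ and $S=\mathbb E[u^2/D]$, functions under $\mathbb E$ being evaluated at $X$. We have

$$\frac1{1-x}=(1+u)\ell_t+\frac{u^2}{1-x}.$$

By (2-3) and (3-5), the function $q=(1+u)\ell_t+(1+\rho)u^2/D$ is admissible in (3-4). Orthogonality gives $\mathbb E[u\ell_t]=0$. Comparison with (3-2) then yields

$$w_{\alpha\beta}-w^{(t)}\le2S+h/\kappa_t.\tag{3-15}$$

Assume $\kappa\ge14$. If $a_1\ge b_1$, then (2-5) gives $\rho<1/2$, so $S\le2/\kappa_t$.

Suppose instead that $a_1<b_1$. Then $b_1\ge7$ and $\nu:=4/b_1\le4/7$. For $0\le x\le1$ we have $\sigma(x)\le x+\nu$ and $1-x\le D$. Hence

$$\epsilon x^2+(1-x)\sigma(x)\le(x+\nu)D.\tag{3-16}$$

The $u_i$ are orthogonal polynomials for $\mu$, so their zeros are real and interlace. The largest zero $x_*$ of $u$ thus lies in $(0,1)$, and all derivatives of $u$ are nonnegative on $[x_*,1]$. On this interval

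$$0\le u\le1,\qquad 0\le u'\le h,\qquad 1-u\le h(1-x).$$

Let $g=u$ on $[x_*,1]$ and $g=0$ elsewhere, and take $f=g^3/D$. The derivative $f'$ vanishes on $[-1,x_*]$ and is increasing and convex on $[x_*,1]$. It is therefore convex on $[-1,1]$. Moreover $Df'\le3hg^2+f$. Equations (3-10) and (3-16) give

$$\mathbb E[(X-\nu)f]\le3(1+\nu)h\,\mathbb E[g^2]\le\frac{3(1+\nu)h}{\kappa_t}.$$

Adding $\mathbb E[(1-X)f]\le\mathbb E[g^3]\le1/\kappa_t$, we obtain

$$\mathbb Ef\le\frac{3(1+\nu)h+1}{(1-\nu)\kappa_t}\le\frac{11h+7/3}{\kappa_t}.$$

Finally, $u^2/D\le f+hu^2$ on all of $[-1,1]$. For $x\ge x_*$ this follows from $1-u\le hD$. For $x<x_*$ it follows from $D\ge1-x_*\ge1/h$. Thus $S\le(12h+7/3)/\kappa_t$. Since $h\ge2$, inequality (3-15) gives, for either order of $a_1$ and $b_1$,

$$w_{\alpha\beta}-w^{(t)}\le28h/\kappa_t .\tag{3-17}$$

For $t=2$ we can remove both the factor $h$ and the restriction $\kappa\ge14$. There is nothing to prove if $d=2$, so let $d\ge3$. Recall that $h_2=1+(\kappa+1)/b_1$.

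- If $\kappa\ge14$ and $a_1<b_1$, then $h_2\le22/7$, and the right side of (3-17) is at most $88/\kappa_2$.
- If $\kappa\ge14$ and $a_1\ge b_1$, consider a geodesic of length 3. Its ends have no common neighbour, and each step along it loses $b_1+1$ neighbours. So $\kappa\le3(b_1+1)$ and $h_2\le8$. The right side of (3-15) is then at most $12/\kappa_2$.
- If $4\le\kappa\le13$, Theorem 2 gives $w_{\alpha\beta}-w^{(2)}\le6/(\kappa-3)$. This is at most $100/\kappa_2$, since $\kappa_2\le\kappa(\kappa-1)$.

Together with (3-3), these estimates give the second main result.

**Theorem 3.** *In a 2-walk-regular network of valency $\kappa\ge4$, all distinct non-adjacent nodes satisfy*

$$0\le R_{\alpha\beta}-\frac{2}{\kappa b_1}\Bigl(b_1+1-\frac{\kappa+b_1+1}{v}\Bigr)\le\frac{200}{\kappa\kappa_2}.$$

*If the network is $t$-walk-regular with $t\geq2$ and $\kappa\ge14$, then all nodes with $\partial(\alpha,\beta)\ge t$ satisfy*

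$$0\le R_{\alpha\beta}-R^{(t)}\le\frac{56\,h_t}{\kappa\kappa_t}.$$

### 3.5 Networks of large valency

Theorem 3 settles the case $\kappa_2\gg\kappa$. For the opposite case we show that $\rho$ is small, using Maurey's sampling argument [20].

Let $\kappa\ge14$, $n=\lfloor\log_2\kappa\rfloor-2$ and $v_2=1+\kappa+\kappa_2$. Write $U_{\alpha\beta}=\langle\hat\alpha,\hat\beta\rangle$ with unit vectors $\hat\alpha$. Then $\sum_{\gamma\sim\beta}\hat\gamma=\kappa\rho\hat\beta$, and adjacent nodes have squared separation $2\epsilon$.

Fix $\alpha$. Choose $\gamma_1,\dots,\gamma_n$ independently and uniformly among the $v_2$ nodes within distance 2 of $\alpha$. Each satisfies $\|\hat\gamma_i-\hat\alpha\|^2\le8\epsilon$. For $\beta\sim\alpha$ put

$$\zeta_\beta=\frac{v_2}{\kappa n}\sum_{i:\,\gamma_i\sim\beta}(\hat\gamma_i-\hat\alpha).$$

This vector has mean $\rho\hat\beta-\hat\alpha$ and mean square deviation at most $8\epsilon v_2/(\kappa n)$. So for some choice of the $\gamma_i$, at least $\kappa/2$ of the nodes $\beta$ have squared deviation at most $16\epsilon v_2/(\kappa n)$.

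The vectors $\zeta_\beta$ take at most $2^n<\kappa/2$ values. Hence two of these nodes, $\beta$ and $\beta'$, have $\zeta_\beta=\zeta_{\beta'}$. Their squared separation $\|\hat\beta-\hat\beta'\|^2$ is $2\epsilon$ or $2\epsilon\ell>2\epsilon$. The triangle inequality now gives

$$\rho^2\le\frac{32\,v_2}{\kappa n}.\tag{3-18}$$

If $\kappa_2<\kappa\sqrt n$, then (3-18) shows that $\rho=o(1)$ as $\kappa\to\infty$. By (3-6), $\delta\le(1+o(1))/\kappa$. Also $v/(v-1)\le1+1/\kappa$.

If $\kappa_2\ge\kappa\sqrt n$, then $v/(v-1)=1+o(1/\kappa)$. For $a_1<b_1$, Theorem 3 gives $\delta\le1/b_1+100/\kappa_2\le(2+o(1))/\kappa$. For $a_1\ge b_1$, (2-5) and (3-6) give $\delta\le1/(a_1+2)\le2/\kappa$.

Substituting in (3-13) yields the following result.

**Theorem 4.** *Uniformly over all 2-walk-regular networks of valency $\kappa$,*

$$\frac{R_{\max}}{R^{(1)}}\le1+\frac{2+o(1)}{\kappa}\qquad(\kappa\to\infty).$$

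### 3.6 Two-point resistances in infinite networks

Suppose that finite 2-walk-regular networks of a fixed valency $\kappa\ge4$ converge locally to an infinite network. Their spectral distributions converge weakly to the spectral distribution $\mu_\infty$ of the limit, and their atoms $1/v$ at $x=1$ tend to zero.

By (3-1), the sum $\sum_{x\ne1}\mu(x)/(1-x)$ is the average of $w_{\alpha\beta}$ over $\beta$. Theorem 2 and lower semicontinuity therefore give

$$\int\frac{d\mu_\infty(x)}{1-x}\le\frac{\kappa+3}{\kappa-3}.$$

The left side is $\kappa$ times the resistance from a node to infinity. Every such limit is thus transient, with escape probability at least $(\kappa-3)/(\kappa+3)$.

## 4 Examples

### 4.1 Diamond and honeycomb networks

Let $N\ge3$. Take as nodes the vectors in $\mathbb Z_N^\kappa$ with coordinate sum 0 or 1. Join each $x$ of sum 0 to $x+e_1,\dots,x+e_\kappa$. This is the $(\kappa-1)$-dimensional diamond lattice with periodic boundary conditions.

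Translations of sum 0, coordinate permutations and the map $x\mapsto e_1-x$ show that the network is 2-arc-transitive. It has $v=2N^{\kappa-1}$, $a_1=0$, $c_2=1$ and diameter at least $\lfloor N/2\rfloor$. By [10], it is not distance-regular for large $N$.

For $\kappa=4$, (3-12) gives $R_{\max}\le3/2$ for every $N$. For all $\kappa\ge4$ and all distinct non-adjacent nodes, Theorem 3 gives

$$0\le R_{\alpha\beta}-\frac2{\kappa-1}\Bigl(1-\frac2v\Bigr)\le\frac{200}{\kappa^2(\kappa-1)}.$$

For $\kappa=3$ the network is a honeycomb torus. Its $j$-th stratum has at most $3j$ nodes, so at most $9j$ edges lead to the next stratum. Shorting each stratum gives

$$R_{\max}\ge\sum_{1\le j<\lfloor N/2\rfloor}\frac1{9j}.$$

Thus the condition $\kappa\ge4$ in Theorem 2 is necessary, and the logarithmic order in Theorem 1 is attained.

### 4.2 Strongly regular networks

For $d=2$, formula (3-2) gives $R_{\max}/R^{(1)}=1+1/(b_1+c_2)$. The line graph of $K_{s+1,s+1}$ has $\kappa=2s$, $b_1=s$ and $c_2=2$. Its ratio is $1+2/(\kappa+4)$, so the coefficient 2 in Theorem 4 cannot be lowered.

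### 4.3 $d$-cube

Here $\kappa=d$ and $b_i=d-i$. For fixed $t$ and $d\to\infty$, we have $h_t\to t$, and (3-2) gives

$$R^{(t+1)}-R^{(t)}\sim\frac{2}{\kappa\kappa_t}.$$

For each fixed $t$, the error terms of Theorem 3 therefore have the correct order.

## 5 Two-point resistances in more general networks

One may ask whether 1-walk-regularity is enough. Replace each node of an even cycle $C_N$ by $m$ independent nodes, and each edge by a complete bipartite graph. The result is arc-transitive, hence 1-walk-regular, and has valency $2m$. Shorting the $N$ classes gives $R_{\max}\ge N/(4m^2)$, which is unbounded for fixed valency.

Nor is it enough that $a_1$ and $c_2$ are well defined. Take a connected $\kappa$-regular graph of girth at least 5 and delete an edge $\alpha\beta$ lying on a cycle. Arrange an even number $N$ of copies in a ring, and join $\beta$ in each copy to $\alpha$ in the next. The resulting network is $\kappa$-regular with $a_1=0$ and $c_2=1$. Shorting each copy gives $R_{\max}\ge N/4$.

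## 6 Conclusion

The near-equality of two-point resistances, previously obtained from the full intersection array of a distance-regular network, was shown to hold in every 2-walk-regular network of valency at least 4. The formula of [4] for the second stratum approximates all resistances between non-adjacent nodes, with an error of optimal order. The ratio of the extreme resistances was bounded by $(\kappa+3)/(\kappa-3)$, and by $1+(2+o(1))/\kappa$ with the best possible coefficient.

The explicit constants were not optimized. Within the distance-regular class, the bounds of [7, 8] remain better for small valency. The exact supremum of $R_{\max}/R^{(1)}$ over 2-walk-regular networks of a fixed valency $\kappa\ge4$ is left open.
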